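# Short proofs of the two main theorems on Two-Sets Cut-Uncut

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bentert, Fomin, Hauser and Saurabh proved that Two-Sets Cut-Uncut can be solved in time $k^{O(k)}n^3$, where $k$ is the vertex-deletion distance to cographs. They also proved that it has no polynomial kernel for the vertex cover number plus the number of terminals, unless NP ⊆ coNP/poly. We give simpler proofs of both theorems, each in a slightly stronger form. In the algorithm, distance labels make connectivity a local condition, so the dynamic program never handles connected components. The lower bound follows from an exact encoding of Max-SAT based on a two-vertex gadget.

## 1. Introduction

An instance of **Two-Sets Cut-Uncut** consists of a connected simple graph $G=(V,E)$ on $n$ vertices, terminal sets $S,T\subseteq V$, and an integer $\ell$. A red/blue colouring of $V$ is *feasible* if $S$ lies in one component of the subgraph induced by the red vertices, and $T$ lies in one component of the subgraph induced by the blue vertices. An edge is *cut* if its ends have different colours. The *cost* of a colouring is the number of cut edges.

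Let $\mathrm{opt}$ be the least cost of a feasible colouring, or $\infty$ if there is none. The question is whether $\mathrm{opt}\le\ell$. We assume that $S$ and $T$ are disjoint and nonempty, since otherwise $\mathrm{opt}$ is trivially $\infty$ or $0$.

A *cograph* is a graph with no induced four-vertex path $P_4$. The *distance to cographs* of $G$ is the least size of a set $X$ such that $G-X$ is a cograph. We write $\mathrm{vc}(G)$ for the vertex cover number.

### Previous results

The problem was introduced by Bentert, Drange, Fomin, Golovach and Korhonen [1]. Bentert, Fomin, Hauser and Saurabh [2] studied its structural parameterizations, and they name two main results.

**Theorem A** ([2, Theorem 1]). *Two-Sets Cut-Uncut can be solved in time $k^{O(k)}n^3$, where $k$ is the distance to cographs.*

**Theorem B** ([2, Theorem 2]). *Two-Sets Cut-Uncut parameterized by $\mathrm{vc}(G)+|S|+|T|$ has no polynomial kernel unless NP ⊆ coNP/poly.*

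We know of no proofs of these theorems other than those in [2]. The later work of Marin and Watrigant [9] on this problem concerns geometric intersection graphs and a different parameter.

### What is new

We prove the following two statements.

**Theorem 1.** *The value $\mathrm{opt}$ can be computed deterministically in time $2^{O(k)}(k+1)^k\,n^2$, where $k$ is the distance to cographs. No deletion set needs to be given.*

**Theorem 2.** *There is a polynomial-time reduction from CNF-SAT to Two-Sets Cut-Uncut that maps a formula with $N\ge2$ variables to an instance with $\mathrm{vc}(G)\le 3N$ and $|S|+|T|=3N$.*

Theorem 1 contains Theorem A. Theorem 2 implies Theorem B by a standard one-paragraph argument, which we include. The main contribution is the simplicity of the proofs.

* **The algorithm.** The proof in [2] contracts parts of the deletion set and introduces edge weights. Its tables store two partitions of subsets of the deletion set, with a special role for the empty block. It defines two merging operations on these partitions and argues about components at every type of cotree node. We also work on the cotree, but we dispose of connectivity beforehand, in Lemma 3. The only set operations left in the recurrences are union and difference.

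* **The lower bound.** The proof in [2] composes instances of Vertex Cover in cubic graphs, using three interacting gadgets for instance selection, vertex selection and verification. It needs an exchange argument to normalize solutions, and a count of the cut edges within and between the gadgets. In our reduction, every feasible colouring already encodes an assignment. The gadgets are pairwise nonadjacent, and each is analysed in one line.

The improvement from $n^3$ to $n^2$ comes from a standard counting argument that would also apply to the algorithm of [2].

### Tools and credit

We use two general results, neither of which concerns cuts. The proofs in [2] rely on the same background.

**Fact 1** (cograph recognition [4]). *In linear time one can find either an induced $P_4$ in a given graph or a cotree of it.*

We take a *cotree* to be a rooted binary tree whose leaves are the vertices, and we identify each node with the set of leaves below it. Each inner node, with children $M_1$ and $M_2$, is either a *union* (there are no edges between $M_1$ and $M_2$) or a *join* (all such edges are present).

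**Fact 2** (OR-cross-composition [3], based on [5]). *Let $\Pi$ be a parameterized problem. Suppose that a polynomial-time algorithm maps any $h$ CNF formulas, each of length at most $\lambda$, to one instance of $\Pi$ with parameter $(\lambda+\log h)^{O(1)}$. Suppose that this is a yes-instance exactly when at least one formula is satisfiable. Then $\Pi$ has no polynomial kernel or polynomial compression unless NP ⊆ coNP/poly.*

Several ingredients are borrowed. Certifying a spanning tree by distances from its root is classical in distributed computing; see [8]. Distance labels are also used within dynamic programming in [10, Section 6.1]. Guessing the solution on the deletion set and counting red vertices along the cotree are as in [2]. The vertex $u_D$ in Section 3 is a version of the known graph-cut representation of a negative monomial by one auxiliary variable; see [6]. Splitting a clause according to its first true literal, and combining formulas with selector variables, are folklore.

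## 2. The algorithm

First find a smallest set $X$ such that $G-X$ is a cograph, together with a cotree of $G-X$. To do this, try the budgets $0,1,2,\dots$ in turn, and branch on which vertex of an induced $P_4$ to delete. By Fact 1 this takes time $O(4^kn^2)$, where $k=|X|$.

The key observation is that **every induced path of $G$ has at most $L:=4k+3$ vertices**. Indeed, deleting its at most $k$ vertices in $X$ leaves at most $k+1$ induced paths of $G-X$, and each of these has at most three vertices.

### Making connectivity local

Fix $s\in S$ and $t\in T$. A *labelling* $f$ of a set of vertices gives each of them a label in $\{\pm1,\dots,\pm L\}$, with positive labels on vertices of $S$ and negative labels on vertices of $T$. We regard positive vertices as red and negative vertices as blue.

For a label $a$, let $p(a)=a-\operatorname{sign}(a)$ be the integer one step closer to zero. A *parent* of $v$ is a neighbour of $v$ with label $p(f(v))$. A labelling of $V$ is *valid* if every vertex other than $s$ and $t$ has a parent.

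**Lemma 3.** *The least cost of a valid labelling equals $\mathrm{opt}$.*

*Proof.* Take a valid labelling. Since $0$ is not a label, a parent of $v$ has the same colour as $v$. Its label also has smaller absolute value. So following parents leads from every red vertex to $s$ along a red path, and from every blue vertex to $t$ along a blue path. The colouring is therefore feasible.

Conversely, take a feasible colouring of least cost. Both colour classes are connected. Otherwise some monochromatic component contains no terminal. Switching its colour preserves feasibility, and it lowers the cost because $G$ is connected.

Label each red vertex $v$ by the number of vertices on a shortest red path from $s$ to $v$. Label each blue vertex $v$ by minus the number of vertices on a shortest blue path from $t$ to $v$. These paths are induced in $G$, so all labels have absolute value at most $L$. For $v\notin\{s,t\}$, the predecessor of $v$ on its path is a parent of $v$. ∎

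### Proof of Theorem 1

We compute the least cost of a valid labelling. Try each of the at most $(2L)^k$ labellings of $X$, and keep it fixed in what follows.

Let $f$ be a labelling of a cotree node $M$. Let $c$ be the number of cut edges of $G[X\cup M]$ with at least one end in $M$. The *type* of $f$ is the tuple $(r,P,Q,Y)$, where

* $r$ is the number of red vertices in $M$;
* $P=f(M)$ is the set of labels present in $M$;
* $Q=\{\,p(f(v)) : v\in M\setminus\{s,t\}\text{ has no parent in }X\cup M\,\}$ is the set of labels still needed;
* $Y$ is the set of vertices of $X$ that have a parent in $M$.

For every node, working upwards, we tabulate the least value of $c$ for each type that occurs. At a leaf we try its at most $2L$ labellings.

Now let $M$ have children $M_1$ and $M_2$. A labelling of $M$ is an arbitrary pair of labellings of $M_1$ and $M_2$. Marking their data with subscripts, we have
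$$r=r_1+r_2,\qquad P=P_1\cup P_2,\qquad Y=Y_1\cup Y_2 .$$
A union adds no edges, so at a union node
$$Q=Q_1\cup Q_2,\qquad c=c_1+c_2 .$$
A join makes each vertex of one child adjacent to every vertex of the other, so at a join node
$$Q=(Q_1\setminus P_2)\cup(Q_2\setminus P_1),\qquad c=c_1+c_2+r_1(|M_2|-r_2)+r_2(|M_1|-r_1).$$
In both cases, the two child types determine the new type and the value $c-c_1-c_2$. Hence we obtain the table of $M$ by combining all pairs of entries from the children's tables and keeping the least value for each type.

At the root, the resulting labelling of $V$ is valid exactly when $Q=\varnothing$ and every vertex of $X\setminus(Y\cup\{s,t\})$ has a parent in $X$. Take the least entry satisfying this condition, or $\infty$ if there is none, and add the number of cut edges inside $X$. By Lemma 3, the minimum of these values over all labellings of $X$ is $\mathrm{opt}$.

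It remains to bound the time. The sets $P,Q,Y$ are subsets of fixed sets of size $O(k+1)$, so the table of $M$ has at most $2^{O(k)}|M|$ entries. A leaf takes time polynomial in $k$, using an adjacency matrix. An inner node takes time $2^{O(k)}|M_1||M_2|$. Each pair of leaves has exactly one lowest common ancestor, so the products $|M_1||M_2|$ sum to at most $\binom n2$. The total time is
$$(8k+6)^k\cdot2^{O(k)}n^2=2^{O(k)}(k+1)^k\,n^2. \qquad ∎$$

## 3. The kernel lower bound

### Proof of Theorem 2

Let $\varphi$ be a CNF formula with variables $x_1,\dots,x_N$ and $m$ clauses. After trivial preprocessing, no clause is empty and no clause contains a variable twice.

**Terms.** A *term* is a set of literals, and it is *true* if all its literals are true. For each clause $y_1\vee\dots\vee y_q$, form the $q$ terms
$$\{y_1\},\quad\{\bar y_1,y_2\},\quad\dots,\quad\{\bar y_1,\dots,\bar y_{q-1},y_q\}.$$
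Exactly one of them is true if the clause is satisfied, and none is true otherwise. Let $\mathcal D$ be the list of the terms of all clauses, with repetitions kept. Under every assignment, the number of true terms in $\mathcal D$ equals the number of satisfied clauses.

**The graph.** Start with a clique on the $2N$ literals. For each $i$, add three vertices $s_i,t_i,w_i$, each adjacent to $x_i$ and $\bar x_i$. Call this graph the *core*, and put
$$S=\{s_1,\dots,s_N\},\qquad T=\{t_1,\dots,t_N,w_1,\dots,w_N\}.$$
For each term $D\in\mathcal D$, of size $d\le N$, add two vertices:

* $u_D$, adjacent to the literals in $D$ and to $w_1,\dots,w_{d-1}$;
* $v_D$, adjacent to the negations of the literals in $D$ and to $w_1,\dots,w_d$.

The resulting graph $G$ is simple and connected, and it is built in polynomial time. It has $3N$ terminals. The literals and the $w_i$ form a vertex cover of size $3N$.

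Let $\mu$ be the largest number of clauses of $\varphi$ that can be satisfied simultaneously. We claim that
$$\mathrm{opt}=N^2+3N+\sum_{D\in\mathcal D}|D|-\mu. \tag{1}$$

**The core encodes an assignment.** The only neighbours of $s_i$ and of $t_i$ are $x_i$ and $\bar x_i$. Since $|S|,|T|\ge2$, a feasible colouring gives $s_i$ a red neighbour and $t_i$ a blue neighbour. So exactly one of $x_i,\bar x_i$ is red. Reading red as true, we obtain an assignment.

Conversely, every assignment colours the core so that both colour classes are connected: each class is a clique of $N$ literals with its terminals attached. This colouring cuts exactly $N^2+3N$ core edges, namely $N^2$ in the clique and one at each terminal.

**Each true term saves one edge.** Fix an assignment. The vertices outside the core are pairwise nonadjacent. So a cheapest way to colour them gives each the majority colour of its neighbours, with ties broken arbitrarily. This colouring is feasible, because each such vertex has a core neighbour of its own colour.

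Suppose that $r$ of the $d$ literals of $D$ are true. Then $u_D$ has $r$ red and $2d-1-r$ blue neighbours, while $v_D$ has $d-r$ red and $d+r$ blue neighbours. The number of cut edges at these two vertices is
$$\min(r,\,2d-1-r)+\min(d-r,\,d+r)=\begin{cases}d&\text{if }r<d,\\ d-1&\text{if }r=d.\end{cases}$$

Thus the cheapest feasible colouring for this assignment costs $N^2+3N+\sum_D|D|$ minus the number of satisfied clauses. Minimizing over assignments proves (1).

Set $\ell=N^2+3N+\sum_D|D|-m$. By (1), $\mathrm{opt}\le\ell$ if and only if $\varphi$ is satisfiable. ∎

### Proof of Theorem B

Take $h$ CNF formulas of length at most $\lambda$, where $\lambda\ge2$. Rename their variables so that all are among $x_1,\dots,x_\lambda$. Let $b=\lceil\log_2h\rceil$, and repeat formulas as needed to index the list as $(\varphi_a)_{a\in\{0,1\}^b}$. Introduce new variables $z=(z_1,\dots,z_b)$. To every clause of $\varphi_a$, add the $b$ literals on these variables that are false when $z=a$. Let $\varphi$ be the conjunction of all the resulting clauses. Setting $z=a$ reduces $\varphi$ to $\varphi_a$, so $\varphi$ is satisfiable exactly when some $\varphi_a$ is. Theorem 2 turns $\varphi$ into an equivalent instance with $\mathrm{vc}(G)+|S|+|T|\le6(\lambda+b)$. All steps take polynomial time, so Fact 2 applies. ∎

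**Remark.** Theorem 2 is a polynomial parameter transformation from CNF-SAT parameterized by the number of variables, which is complete for the class MK[2] of Hermelin et al. [7]. So Two-Sets Cut-Uncut is MK[2]-hard for the parameter of Theorem B. Under the conjecture of [7], it therefore has no polynomial Turing kernel either. An OR-cross-composition alone does not give this conclusion.
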